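\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{define}{Definition}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\W{\mathcal W}
\def\HH{\mathcal H}
\def\DD{\mathcal D}
\def\PP{\mathcal P}
\def\qq{\mathfrak q}
\def\e{\varepsilon}
\begin{document}

\title{Generic stabilization, extinction profiles and sharp rates for doubly nonlinear equations with $p(x)$-homogeneous operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behaviour of nonnegative solutions of
$$\partial_t(v^\kappa)-\nabla\cdot a(x,\nabla v)=f(x,v)\ \mbox{ in }(0,\infty)\times\Omega,\qquad v=0\ \mbox{ on }(0,\infty)\times\partial\Omega,$$
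where $\kappa>0$, $a$ is a $p(x)$-homogeneous operator and $f$ is positive. No condition ensuring uniqueness of the steady state is imposed. We prove that, in almost every smooth domain, all positive steady states are nondegenerate and every bounded dissipative solution converges. If the limit is not zero, the relative error tends to zero uniformly and exponentially. The exponent, when finite, is an eigenvalue of the linearized operator. For the fast diffusion equation $\partial_t(u^\kappa)=\Delta_pu$, this gives the uniqueness of the extinction profile and the sharp exponent of convergence in almost every domain, for all $p>1$ and in the whole subcritical range.\vspace{.2cm}\\
\noindent\textbf{Key words:} Doubly nonlinear equation, variable exponent, stabilization, extinction profile, linearized $p$-Laplacian, generic nondegeneracy.
\end{abstract}

\section{Introduction and main results}
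A basic question about a nonlinear diffusion in a bounded domain is whether each solution selects one asymptotic profile, and how fast it approaches it. Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain. The model problem is
\begin{equation}\label{model}
\partial_t(u^\kappa)=\Delta_pu\ \mbox{ in }(0,\infty)\times\Omega,\qquad u=0\ \mbox{ on }(0,\infty)\times\partial\Omega,\qquad u(0)=u_0\ge0 ,
\end{equation}
with $p>1$ and $\kappa>0$. Written for the density $u^\kappa$, it is the polytropic filtration equation. It contains the porous medium and fast diffusion equations ($p=2$), the parabolic $p$-Laplace equation ($\kappa=1$) and Trudinger's equation ($\kappa=p-1$).

For $\kappa<p-1$ there is only one positive profile, and Stan and V\'azquez \cite{StV} proved convergence to it with a rate. For $\kappa=p-1$ they proved convergence without a rate. The fast range
\begin{equation}\label{range}
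p-1<\kappa<p^*-1,\qquad p^*=Np/(N-p)^+,
\end{equation}
is harder. Solutions vanish in finite time, and the candidate profiles, which are the positive solutions of $-\Delta_pV=V^\kappa$, need not be unique or isolated.

For $p=2$ this range is well understood. Berryman and Holland \cite{BH} obtained convergence along subsequences, Feireisl and Simondon \cite{FS} the uniqueness of the limit, and Bonforte, Grillo and V\'azquez \cite{BGV} the convergence of the relative error. Bonforte and Figalli \cite{BF} found the sharp rate in generic domains, using the theorem of Saut and Temam \cite{ST} on generic nondegeneracy. See \cite{Ak,AIM,CMS,JX} for later developments. For $p\ne2$, convergence along subsequences goes back to Savar\'e and Vespri \cite{SaV}. To our knowledge, the uniqueness of the limit has been available only where the elliptic problem is known to have a unique or isolated solution, and no analogue of \cite{ST,BF} has been proved. The obstacle is that the energy is neither analytic nor uniformly elliptic at the critical points of $V$, and little is known about the set of these points.

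With variable exponents, Arora, Giacomoni and Warnault \cite{AGW} proved stabilization in $L^r$, $r<\infty$, under a subhomogeneity condition which makes the steady state unique. They left aside the stabilization in $L^\infty$.

We treat these questions together, for the problem
\begin{equation}\label{E}
\left\{\begin{alignedat}{2}
\partial_t(v^\kappa)-\nabla\cdot a(x,\nabla v)&=f(x,v)&&\quad\mbox{ in }(0,\infty)\times\Omega;\\
v&\ge0&&\quad\mbox{ in }(0,\infty)\times\Omega;\\
v&=0&&\quad\mbox{ on }(0,\infty)\times\partial\Omega,
\end{alignedat}\right.\tag{E}
\end{equation}
where $\kappa>0$ and $a=\frac1{p(x)}\nabla_\xi A$. The standing assumptions are:
\begin{itemize}
\item[$(A)$] $p:\R^N\to(1,\infty)$ is smooth, and $A(x,t\xi)=t^{p(x)}A(x,\xi)$ for $t\ge0$. On $\R^N\times(\R^N\setminus\{0\})$, $A$ is smooth and $\partial_\xi^2A$ is positive definite.
\item[$(f)$] $f$ is continuous on $\R^N\times[0,\infty)$, and smooth and positive for $s>0$. For some $\beta\in(0,1]$, $|\nabla_xf|+s^{1-\beta}|\partial_sf|$ is bounded on bounded sets.
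\end{itemize}
These are the operators of \cite{AGW} with smooth coefficients. We write $\W=W_0^{1,p(x)}(\Omega)$, $p_-=\min_{\overline\Omega}p$, $\delta=\dist(\cdot,\partial\Omega)$ and
$$\PP(v)=-\nabla\cdot a(x,\nabla v)-f(x,v),\qquad J(v)=\int_\Omega\Big(\frac{A(x,\nabla v)}{p(x)}-\int_0^vf(x,s)\,ds\Big)dx .$$

\begin{define}
A solution of \eqref{E} on $[0,T]$ is a bounded nonnegative function $v\in L^\infty(0,T;\W)\cap C([0,T];L^1(\Omega))$ such that $\partial_t(v^\kappa)+\PP(v)=0$ in distributions. It is dissipative if, for all $t$,
\begin{equation}\label{diss}
J(v(t))+\frac{4\kappa}{(\kappa+1)^2}\int_0^t\!\!\int_\Omega\big|\partial_t(v^{\frac{\kappa+1}2})\big|^2\le J(v(0)).
\end{equation}
A steady state is a nonnegative $V\in\W\cap L^\infty(\Omega)$ with $\PP(V)=0$.
\end{define}

A nonzero steady state $V$ is positive, and $\nabla V\neq0$ almost everywhere (see Section \ref{sec2}). We set $w=|\nabla V|^{p(x)-2}$, $M=\partial_\xi a(x,\nabla V)$ and
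$$\qq(\phi,\psi)=\int_\Omega\big(M\nabla\phi\cdot\nabla\psi-\partial_sf(x,V)\phi\psi\big),\qquad\|\psi\|_\HH^2=\int_\Omega w|\nabla\psi|^2 .$$
Let $\HH_0$ be the space of bounded, compactly supported $\psi\in\W$ with $\|\psi\|_\HH<\infty$, and let $\HH$ be its completion. Let $L^2_V=L^2(\Omega,\kappa V^{\kappa-1}dx)$, with norm $\|\cdot\|_V$. We show in Section \ref{sec2} that $\qq$, with domain $\HH$, is the form of a self-adjoint operator $\mathcal L$ in $L^2_V$ with discrete spectrum
$$\lambda_1(V)\le\lambda_2(V)\le\dots\to\infty .$$

\begin{define}
A positive steady state $V$ is nondegenerate if no $\lambda_j(V)$ is zero. The domain $\Omega$ is nondegenerate if all its positive steady states are. These notions do not depend on $\kappa$.
\end{define}

To define generic domains, take a smooth bounded domain $\Omega_0$ and vector fields $X_i\in C_c^\infty(\R^N;\R^N)$, $i\ge1$. Assume that $\sum_i\|X_i\|_{C^k}<\infty$ for all $k$, that $\sum_i\|DX_i\|_\infty<1$, and that the $X_i$ span a dense subspace of $C(\partial\Omega_0;\R^N)$. Put
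$$\Theta_\omega=I+\sum_i\omega_iX_i,\qquad\Omega_\omega=\Theta_\omega(\Omega_0),\qquad\omega\in\mathcal Q=[-1,1]^{\N}.$$
A property holds for \emph{almost every domain} if, for every such $\Omega_0$ and $(X_i)$, it holds in $\Omega_\omega$ for almost every $\omega$ with respect to the uniform product measure. The domains with this property are then dense in the $C^\infty$ topology.

Our first result is the following.
\begin{thm}\label{T1}
Assume $(A)$ and $(f)$.
\begin{itemize}
\item[(i)] Almost every domain is nondegenerate.
\item[(ii)] In a nondegenerate domain, every dissipative solution of \eqref{E} which is bounded on $(0,\infty)\times\Omega$ converges in $L^1(\Omega)$ to a single steady state.
\end{itemize}
\end{thm}

The next theorem describes the convergence in any smooth domain.
\begin{thm}\label{T2}
Assume $(A)$ and $(f)$. Let $v$ be a solution of \eqref{E}, bounded on $(0,\infty)\times\Omega$, which converges in $L^1(\Omega)$ to a positive steady state $V$. Then $v(t)/V\to1$ uniformly in $\Omega$, and the limit
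\begin{equation}\label{rate}
\lambda=-\lim_{t\to\infty}\frac1t\log\Big\|\frac{v(t)}V-1\Big\|_{L^\infty(\Omega)}
\end{equation}
exists. It is either $+\infty$ or a nonnegative eigenvalue $\lambda_j(V)$. In particular, $\lambda>0$ if $V$ is nondegenerate.
\end{thm}

For the extinction problem we obtain the following. Here $A=|\xi|^p$ and $f=s^\kappa$.
\begin{thm}\label{T3}
Let $p>1$, let $\kappa$ satisfy \eqref{range}, and put $c_0=(\kappa+1-p)/\kappa$. Let $\Omega$ be nondegenerate, as almost every domain is. Let $u$ be the weak solution of \eqref{model} with $0\le u_0\in L^{\kappa+1}(\Omega)$, $u_0\not\equiv0$, and let $T$ be its extinction time. Then there is a positive solution $V\in\W$ of $-\Delta_pV=V^\kappa$ such that
\begin{equation}\label{ext}
\bigg\|\frac{u(t)}{(c_0(T-t))^{\frac1{\kappa+1-p}}\,V}-1\bigg\|_{L^\infty(\Omega)}=(T-t)^{\lambda/c_0+o(1)}\quad\mbox{as }t\to T^- .
\end{equation}
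Here $\lambda$ is a positive eigenvalue $\lambda_j(V)$, or $\lambda=+\infty$, which means decay faster than any power. Conversely, every such $V$ and every positive eigenvalue $\lambda_j(V)$ occur in \eqref{ext} for some $u_0$.
\end{thm}
Thus the least positive eigenvalue gives the sharp exponent. For $\kappa=1$ the theorem covers $\partial_tu=\Delta_pu$ for all $\frac{2N}{N+2}<p<2$. In two further situations no domain has to be excluded.

\begin{thm}\label{T4}
Let $\Omega$ be any smooth bounded domain.
\begin{itemize}
\item[(i)] Assume $(A)$, $(f)$ and that $f(x,s)/s^{q-1}$ is nonincreasing in $s$ for some $q\in(1,p_-)$. Then $\lambda_1(V)>0$ for every positive steady state $V$.
\item[(ii)] Let $\kappa=p-1$, and let $\Lambda$ be the first Dirichlet eigenvalue of $-\Delta_p$. Let $u$ solve \eqref{model} with $0\le u_0\in L^p(\Omega)$, $u_0\not\equiv0$, and let $V$ be the positive eigenfunction to which $v=e^{\Lambda t/(p-1)}u$ converges uniformly by \cite{StV}. Then, with $f=\Lambda s^{p-1}$, we have $0=\lambda_1(V)<\lambda_2(V)$. The limit \eqref{rate} is at least $\lambda_2(V)$, with equality for some $u_0$.
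\end{itemize}
\end{thm}

\begin{remark}
Up to a linear change of time, the equation of \cite{AGW} with a time-independent potential is \eqref{E} with $\kappa=2q-1$. For data satisfying $(A)$ and $(f)$, Theorems \ref{T2} and \ref{T4}(i) show that the stabilization of \cite[Theorem 1.3]{AGW} holds in $L^\infty$, and even in relative error, at an exponential rate.
\end{remark}
\begin{remark}
The conclusion of Theorem \ref{T1}(ii) can fail in a degenerate domain. Pol\'a\v cik and Simondon \cite{PS} constructed bounded nonconvergent solutions of the Dirichlet problem for $\partial_tu=\Delta u+g(x,u)$ with $g$ smooth. Truncating $g$ and adding to $u$ a large multiple of the torsion function gives an example satisfying $(f)$.
\end{remark}
\begin{remark}
For $p\ne2$ we do not decide whether the profile of \eqref{model} is unique in the exceptional domains, whether the nondegenerate domains form an open set, or whether the $o(1)$ in \eqref{ext} can be removed.
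\end{remark}

The space $\HH$ changes with $V$, and we do not know that $\mathcal L$ depends continuously on $V$. So neither the implicit function theorem nor the Sard--Smale theorem used in \cite{ST} is available. We prove instead that difference quotients at one fixed steady state converge to solutions of the linearized problem in $\HH$, whatever the critical set is. This is enough for two purposes. It makes the relevant part of the set of pairs (domain, steady state) rectifiable, so that the area formula replaces Sard's theorem. It also makes the flow differentiable at $V$, which gives the rates.

Several tools have precedents. Weighted spaces for the linearized $p$-Laplacian, and the use of the equation for $V$ to embed them, appear in Tak\'a\v c \cite{Ta} and Damascelli and Sciunzi \cite{DS}; see also \cite{BL,CES}. Lemma \ref{crit} adapts to our operators results of \cite{DS} and Lou \cite{Lou}. Compactness with weights that depend on the perturbation is used by Figalli and Zhang \cite{FZ}. Obtaining transversality from uniqueness in the Cauchy problem is the idea of \cite{ST}. Theorem \ref{T4} rests on a linearized form of the Picone identity of \cite{AGW0}.

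The paper is arranged as follows. Section \ref{sec2} deals with the stationary problem and proves Theorem \ref{T1}(i). Section \ref{sec3} studies the flow near a steady state. Section \ref{sec4} completes the proofs of the four theorems. Two abstract lemmas are proved in Appendix \ref{apA}.

\section{Elliptic problem related to \eqref{E}}\label{sec2}
We write $g\asymp h$ if $C^{-1}h\le g\le Ch$. By $(A)$, for $x$ in a bounded set,
\begin{equation}\label{struct}
\begin{gathered}
|\partial_xa(x,\xi)|\le C|\xi|^{p(x)-1}(1+|\log|\xi||),\\
\int_0^1\partial_\xi a(x,\xi+s\eta)\,ds\asymp(|\xi|+|\eta|)^{p(x)-2}I .
\end{gathered}
\end{equation}
We use two known facts. Steady states belong to $C^{1,\gamma}(\overline\Omega)$ for some $\gamma>0$, with a bound depending only on their supremum and on the structure constants \cite{Fan,Li}. By the strong maximum principle and Hopf's lemma (\cite{Zh}, \cite[Lemma A.1]{AGW}), a nonzero steady state satisfies $V\asymp\delta$.

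Fix such a $V$. Constants may depend on it. Put
$$\sigma=a(x,\nabla V),\qquad Z=\{\nabla V=0\}.$$
Then $Z$ is a compact subset of $\Omega$, $\sigma$ is H\"older continuous, and the equation $-\nabla\cdot\sigma=f(x,V)$ can be tested with any function in $W_0^{1,1}(\Omega)$. By Schauder theory, $V$ is smooth in $\Omega\setminus Z$ and of class $C^{2,\gamma}$ near $\partial\Omega$, up to the boundary.

\subsection{The critical set}
\begin{Lem}\label{crit}
Let $\Omega^*$ be the union of the components of $\Omega\setminus Z$ whose closure meets $\partial\Omega$. Then
$$|\Omega\setminus\Omega^*|=0,\qquad w^{-1}\in L^1(\Omega),\qquad|\{|\nabla V|<\e\}|\le C\e^{p_--1}.$$
\end{Lem}
\begin{proof}
Let $\e$ be small and $L_\e=\{2\e\le|\nabla V|\le4\e\}$. For a unit vector $e$,
$$-\nabla\cdot\big(M\nabla\partial_eV+\partial_xa(x,\nabla V)e\big)=\partial_e[f(x,V)]\quad\mbox{in }\Omega\setminus Z.$$
Fix a nonnegative $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $Z$. Let $h$ be the odd function with $h'=\mathbf 1_{\{\e<|s|<4\e\}}$. Then $\zeta h(\partial_eV)$ has compact support in $\Omega\setminus Z$, and we use it as a test function. Since $|h|\le3\e$ and $|\partial_xa|^2/w\le C|\nabla V|$, Young's inequality gives
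$$\int\zeta h'(\partial_eV)\,w|D^2Ve|^2\le C\e+C\int h'(\partial_eV)|\nabla V| .$$
Now average over $e$. The average of $h'(e\cdot\xi)$ is at most $C\e/|\xi|$. On $L_\e$ we have $h'(\partial_eV)=1$ for almost every $e$ making an angle less than $\pi/3$ with $\nabla V$. Hence
$$\int_{L_\e}w|D^2V|^2\le C\e .$$
Near $Z$ we have $f(x,V)\ge c>0$, and $\partial_xa(x,\nabla V)$ is small. So the equation gives $w|D^2V|\ge c$ on $L_\e$. Also $w\le C\e^{p_--2}$ there. It follows that
\begin{equation}\label{layer}
\int_{L_\e}w^{-1}\le C\e,\qquad c|L_\e|\le\int_{L_\e}w|D^2V|\le C\int_{L_\e}w^2|D^2V|^2\le C\e^{p_--1}.
\end{equation}
Let $\theta\ge0$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$. Put $\eta=\theta(|\nabla V|/\e)$ in $\Omega^*$ and $\eta=1$ in $\Omega\setminus\Omega^*$. Since $\Omega\cap\partial\Omega^*\subset Z$, we have $\eta\in C_c^\infty(\Omega)$, and
$$\int_{\Omega\setminus\Omega^*}f(x,V)\le\int_\Omega\sigma\cdot\nabla\eta\le C\int_{L_\e}w|D^2V|\to0\quad\mbox{as }\e\to0.$$
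As $f(x,V)>0$, the first assertion follows, and in particular $|Z|=0$. The other two follow by summing \eqref{layer} over dyadic values of $\e$.
\end{proof}
Since $w^{-1}\in L^1$, the space $\HH$ is continuously embedded in $W_0^{1,1}(\Omega)$. It contains $C_c^\infty(\Omega\setminus Z)$, which is dense in $L^2_V$.

\subsection{Weighted inequalities and linearization}
Define
$$G(x,s)=(|\nabla V|+s)^{p(x)-2}s^2,\qquad\DD(\phi)=\int_\Omega G(x,|\nabla\phi|),$$
$$\mathcal N(g)=\int_\Omega\big(g+|\sigma|^{1/2}|\nabla g|\big).$$
\begin{Lem}\label{FK}
There is $\vartheta>0$ such that $\int_\Omega g\le C|\{g>0\}|^{2\vartheta}\mathcal N(g)$ for all nonnegative $g\in W_0^{1,1}(\Omega)$.
\end{Lem}
\begin{proof}
As $\sigma$ is H\"older continuous, there are $L\ge1$ and Lipschitz cutoffs $\zeta_\e$, equal to $1$ on $\{|\sigma|\le\e\}$ and to $0$ on $\{|\sigma|\ge2\e\}$, with $|\nabla\zeta_\e|\le C\e^{-L}$. For small $\e$, testing the equation for $V$ with $\zeta_\e g$ gives
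$$c\int\zeta_\e g\le C\e^{1/2}\mathcal N(g)+C\e^{-L}\int_{\{|\sigma|>\e\}}g .$$
Let $m=|\{g>0\}|$. The Sobolev inequality for $(1-\zeta_{\e/2})g$ bounds the last integral by $Cm^{1/N}\e^{-L}\mathcal N(g)$. So $\int g\le C(\e^{1/2}+\e^{-2L}m^{1/N})\mathcal N(g)$, and we choose $\e=c\,m^{1/(4LN)}$.
\end{proof}

We will use the following consequence.
\begin{itemize}
\item[$(*)$] A sequence $(\chi_n)$ which is bounded in $W_0^{1,1}(\Omega)$ and in $L^2(\delta^{-2}dx)$, and for which $\mathcal N(\chi_n^2)$ is bounded, is relatively compact in $L^2(\delta^{-1}dx)$.
\end{itemize}
Indeed, a subsequence converges almost everywhere. Lemma \ref{FK} gives $\int(\chi_n^2-k)^+\le Ck^{-2\vartheta}$, so this subsequence converges in $L^2$. The Cauchy--Schwarz inequality then gives convergence in $L^2(\delta^{-1}dx)$.

\begin{Lem}\label{hardy}
If $\phi\in\W$ and $|\phi|\le KV$, then
\begin{equation}\label{H}
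\int\frac{\phi^2}{\delta^2}+\mathcal N(\phi^2)\le C_K\DD(\phi),\qquad\int\frac{\phi^2}\delta\le C_K|\{\phi\ne0\}|^{\vartheta}\,\DD(\phi).
\end{equation}
Moreover, $\HH$ embeds continuously in $L^2(\delta^{-2}dx)$ and compactly in $L^2(\delta^{-1}dx)$.
\end{Lem}
\begin{proof}
We have $|\sigma|s^2\le CG(x,s)$ for $s\le1$, and $s\le s^{p(x)}\le CG(x,s)$ for $s\ge1$. Hence, for every $\eta>0$,
\begin{equation}\label{young}
|\sigma|^{1/2}|z|s\le\eta z^2+C_{\eta,K}G(x,s)\qquad(|z|\le K,\ s\ge0).
\end{equation}
Put $z=\phi/V$ and test the equation for $V$ with $\phi^2/V$:
\begin{equation}\label{picone}
\int\big(Vf(x,V)+\sigma\cdot\nabla V\big)z^2=2\int z\,\sigma\cdot\nabla\phi .
\end{equation}
The bracket is continuous and positive on $\overline\Omega$. So \eqref{young} gives $\int z^2\le C\DD(\phi)$, and then $\mathcal N(\phi^2)\le C\DD(\phi)$. The second inequality in \eqref{H} follows from the first, Lemma \ref{FK} and the Cauchy--Schwarz inequality.

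Since $|\sigma|\le Cw$, \eqref{young} holds for all $z\in\R$ with $ws^2$ in place of $G$. So the first inequality in \eqref{H} holds on $\HH_0$, with $C\|\phi\|_\HH^2$ on the right. The embeddings follow by density and $(*)$.
\end{proof}
Note that $|\partial_sf(x,V)|+V^{\kappa-1}\le C/\delta$, and that
\begin{equation}\label{absorb}
\int\frac{\phi^2}\delta\le\eta\int\frac{\phi^2}{\delta^2}+\frac1\eta\int_{\{\delta>\eta\}}\phi^2 .
\end{equation}
Thus $\qq$ is continuous on $\HH$, $\qq(\psi,\psi)\ge c\|\psi\|_\HH^2-C\|\psi\|_V^2$, and $\HH$ embeds compactly and densely in $L^2_V$. This justifies the definition of $\mathcal L$ and of its eigenvalues.

The next lemma shows that $\HH$ is the right space for the linearization.
\begin{Lem}\label{lin}
Let $\phi_n\in\W$ and $\e_n\to0^+$ satisfy $\|\phi_n/V\|_\infty\to0$ and $\DD(\phi_n)\le C\e_n^2$. Then, along a subsequence, $\chi_n=\phi_n/\e_n$ converges in $L^2(\delta^{-1}dx)$ to some $\chi\in\HH$, and
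\begin{equation}\label{flux}
\e_n^{-1}\langle\PP(V+\phi_n),\psi\rangle\to\qq(\chi,\psi)\quad\mbox{for all }\psi\in\HH_0 .
\end{equation}
\end{Lem}
\begin{proof}
\textbf{Step 1:} Passage to the limit.\\
We may assume that $\nabla\phi_n\to0$ almost everywhere. Since $s^{p(x)}\le1+CG(x,s)$, the functions $|\nabla\phi_n|^{p(x)}$ are equi-integrable. Let
$$M_n=\int_0^1\partial_\xi a(x,\nabla V+s\nabla\phi_n)\,ds,\qquad w_n=(|\nabla V|+|\nabla\phi_n|)^{p(x)-2}.$$
Then $M_n\asymp w_nI$ and $M_n\to M$ almost everywhere. The fields $F_n=M_n^{1/2}\nabla\chi_n$ are bounded in $L^2$, and we may assume $F_n\rightharpoonup F$. Considering separately $p(x)\le2$ and $p(x)>2$, we find
\begin{gather*}
w_n^{-1}\le w^{-1}+C(1+|\nabla\phi_n|^{p(x)}),\\
w_n|\nabla\psi|^2\le C\big(w|\nabla\psi|^2+|\nabla\psi|^{p(x)}+|\nabla\phi_n|^{p(x)}\big).
\end{gather*}
By Vitali's theorem, $M_n^{-1/2}\to M^{-1/2}$ and $M_n^{1/2}\nabla\psi\to M^{1/2}\nabla\psi$ in $L^2$. Hence $\chi_n$ converges weakly in $W_0^{1,1}$ to a function $\chi$ with $M^{1/2}\nabla\chi=F$. In particular $\int w|\nabla\chi|^2<\infty$, and
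$$\e_n^{-1}\int\big(a(x,\nabla V+\nabla\phi_n)-\sigma\big)\cdot\nabla\psi=\int F_n\cdot M_n^{1/2}\nabla\psi\to\int M\nabla\chi\cdot\nabla\psi .$$
By \eqref{H}, $\chi_n\rightharpoonup\chi$ in $L^2(\delta^{-2}dx)$. Moreover $f(x,V+\phi_n)-f(x,V)=c_n\phi_n$, where $|c_n|\le C/\delta$ and $c_n\to\partial_sf(x,V)$ pointwise. This proves \eqref{flux}.

\noindent\textbf{Step 2:} Strong convergence, and $\chi\in\HH$.\\
Strong convergence follows from \eqref{H} and $(*)$. Since $\chi/\delta\in L^2$ and $w\asymp1$ near $\partial\Omega$, truncations of $\chi$ multiplied by cutoffs near $\partial\Omega$ approximate $\chi$ in the norm $\|\cdot\|_\HH$. We apply the same operations to $\chi_n$. So it suffices to treat the case where the $\chi_n\in\W$ are uniformly bounded, have a common compact support, converge to $\chi$ in $L^2$, and satisfy $\int_{\{p\ge2\}}w|\nabla\chi_n|^2\le C$.

For large $j$, take a smooth partition of unity $\zeta^-,\zeta^0,\zeta^+$ consisting of fixed functions of $j(p(x)-2)$, supported respectively in
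$$\{p\le2-1/j\},\qquad\{|p-2|\le2/j\},\qquad\{p\ge2+1/j\}.$$
Their gradients are $O(j)$ and are supported in the middle set. Let
$$S_j=\Omega\cap\{|p-2|\le3/j\},\qquad E_j=S_j\cap\{|\nabla V|<e^{-j}\}.$$
On $S_j\setminus E_j$ we have $w\asymp1$, uniformly in $j$. By Lemma \ref{crit},
\begin{equation}\label{bad}
\int_{E_j}(w+w^{-1})\le Ce^{-2cj},\qquad\mbox{and therefore}\qquad\int_{E_j}|\nabla\chi|\le Ce^{-cj}.
\end{equation}
Let $\chi^\rho$ be the mollification of $\chi$ at scale $\rho=j^{-2}$. Since $w\in L^1(S_j)$, we have $\zeta^0\chi^\rho\in\HH_0$. Since also $w\ge c$ where $p\le2$, we have $\zeta^-\chi\in\HH_0$. The sequence $(\zeta^+\chi_n)_n$ is bounded in $\HH_0$, so $\zeta^+\chi\in\HH$. Consequently
$$\chi+\zeta^0(\chi^\rho-\chi)\in\HH .$$
These functions tend to $\chi$ in $L^1$ as $j\to\infty$. It remains to bound them in $\HH$.

Split $\nabla\chi$ on $S_j$ into its parts on $S_j\setminus E_j$ and on $E_j$. By \eqref{bad}, the $L^2$ norm of $\zeta^0\nabla\chi^\rho$ is at most $C+C\rho^{-N}e^{-cj}$. As $|\nabla\chi^\rho|\le C/\rho$, a second use of \eqref{bad} gives $\int w|\zeta^0\nabla\chi^\rho|^2\le C$. Finally, since $\chi$ is bounded,
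$$\int w|\nabla\zeta^0|^2|\chi^\rho-\chi|^2\le Cj^2\big(\rho\|\nabla\chi\|_{L^1}+e^{-2cj}\big)\le C.\qedhere$$
\end{proof}
\begin{remark}\label{time}
Step 1 applies without change on $(0,1)\times\Omega$, if $\phi_n$ depends on time and $\int_0^1\DD(\phi_n)\,dt\le C\e_n^2$. It gives a weak limit $\chi$ with $\int_0^1\!\int w|\nabla\chi|^2<\infty$, and \eqref{flux} holds after integration over any interval $(0,t)$.
\end{remark}

\subsection{Generic nondegeneracy}
Let $\mathcal K=\ker\mathcal L$, a finite-dimensional space, and let $\psi\in\mathcal K$. Then $\partial_sf(x,V)\psi\in L^2$ by Lemma \ref{hardy}. So $\psi$ is of class $H^2$ away from $Z$, up to $\partial\Omega$. If $\nu$ is the outer normal and $\eta\in C^1(\overline\Omega)$ vanishes near $Z$, then
\begin{equation}\label{green}
\qq(\eta,\psi)=\int_{\partial\Omega}\eta\,(M\nu\cdot\nu)\,\partial_\nu\psi .
\end{equation}
\begin{Lem}\label{ucp}
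If $\psi\in\mathcal K$ and $\partial_\nu\psi=0$ on $\partial\Omega$, then $\psi=0$.
\end{Lem}
\begin{proof}
Extend $\psi$ by zero, and extend $M$ across $\partial\Omega$ as a $C^1$ elliptic matrix. Near $\partial\Omega$ we have $\psi\in H^2$ and $|\nabla\cdot(M\nabla\psi)|\le C|\psi|/\delta$. Uniqueness in the Cauchy problem follows in the usual way from the Carleman estimate
$$\tau^3\|e^{\tau\varphi}y\|_{L^2}^2+\tau\|e^{\tau\varphi}\nabla y\|_{L^2}^2\le C\|e^{\tau\varphi}\nabla\cdot(M\nabla y)\|_{L^2}^2 ,$$
valid for a convexified weight $\varphi$, large $\tau$ and $y\in H^2$ with small support \cite[Chapter VIII]{Ho}. We only have to check that the singular potential is absorbed by the left side. This is so because, for $y$ vanishing outside $\Omega$, Hardy's inequality gives
$$\|e^{\tau\varphi}y/\delta\|_{L^2}^2\le C\|e^{\tau\varphi}\nabla y\|_{L^2}^2+C\tau^2\|e^{\tau\varphi}y\|_{L^2}^2 .$$
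Thus $\psi=0$ near $\partial\Omega$. In $\Omega\setminus Z$ the equation for $\psi$ is elliptic with smooth coefficients, so $\psi=0$ in $\Omega^*$ by unique continuation. By Lemma \ref{crit}, $\psi=0$ almost everywhere.
\end{proof}

Now fix a family $(\Omega_\omega)$ as in the introduction, and extend steady states by zero. For $K\in\N$ let
$$\mathcal S_K=\{(\omega,V):\ V\mbox{ is a steady state in }\Omega_\omega,\ V\le K\}\subset\mathcal Q\times L^2(\R^N).$$
Pulled back to $\Omega_0$, the equations have uniform structure constants. So $\mathcal S_K$ is compact, by the $C^{1,\gamma}$ estimate. For $d\ge0$, the \emph{$d$-slice} through $z=(\omega,V)$ is the set of $(\omega',V')\in\mathcal S_K$ with $\omega'_i=\omega_i$ for all $i>d$. We regard it as a subset of $\R^d\times L^2(\R^N)$, and denote by $\pi$ the projection onto $\R^d$.

Let $z=(\omega,V)\in\mathcal S_K$ with $V\ne0$, and write $\Omega=\Omega_\omega$. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $Z$. For $b\in\R^d$ put $Y_b=(1-\zeta)\sum_{i\le d}b_iX_i\circ\Theta_\omega^{-1}$, and define
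$$T_z^d=\big\{(b,\chi-Y_b\cdot\nabla V):\ b\in\R^d,\ \chi\in\HH,\ \ \qq(\chi-Y_b\cdot\nabla V,\cdot)=0\mbox{ on }\HH\big\}.$$
\begin{Lem}\label{tangent}
As $z'\to z$ in the $d$-slice, $\dist(z'-z,T_z^d)=o(\|z'-z\|)$.
\end{Lem}
\begin{proof}
Let $z_n=(\omega+b_n,V_n)\to z$ in the slice, with $z_n\ne z$. For large $n$, the diffeomorphism $\Phi_n=I+Y_{b_n}$ maps $\Omega$ onto $\Omega_{\omega+b_n}$. The functions $U_n=V_n\circ\Phi_n$ tend to $V$ in $C^1(\overline\Omega)$. They solve $\PP_{\Phi_n}(U_n)=0$, where
$$\langle\PP_\Phi(U),\psi\rangle=\int_\Omega\big[a(\Phi,D\Phi^{-T}\nabla U)\cdot D\Phi^{-T}\nabla\psi-f(\Phi,U)\psi\big]\det D\Phi .$$
Put $\phi_n=U_n-V$ and $\e_n=|b_n|+\|\phi_n\|_{L^2}$. Then
\begin{equation}\label{pert}
\PP(V+\phi_n)=\PP(U_n)-\PP_{\Phi_n}(U_n)=\nabla\cdot R_n+r_n ,
\end{equation}
where $|R_n|+|r_n|\le C\e_n$, and $R_n$, $r_n$ vanish in a fixed neighbourhood of $Z$. Outside that neighbourhood, $G(x,|\nabla\phi_n|)\asymp|\nabla\phi_n|^2$. Testing \eqref{pert} with $\phi_n$ therefore gives
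$$c\DD(\phi_n)\le C\int\frac{\phi_n^2}\delta+C\e_n\DD(\phi_n)^{1/2}+C\e_n^2 .$$
By \eqref{H} and \eqref{absorb}, $\DD(\phi_n)\le C\e_n^2$. By Lemma \ref{lin}, along a subsequence, $b_n/\e_n\to b$ and $\phi_n/\e_n\to\chi\in\HH$ in $L^2$, with $|b|+\|\chi\|_{L^2}=1$.

The functions $R_n/\e_n$ and $r_n/\e_n$ converge boundedly and pointwise. So the right side of \eqref{pert}, divided by $\e_n$, tends to $-\frac d{ds}\big|_{s=0}\PP_{I+sY_b}(V)$. On compact subsets of $\Omega$ we have $\PP_{I+sY_b}(V\circ(I+sY_b))=0$ for small $s$. Differentiating in $s$ shows that the limit equals $\qq(Y_b\cdot\nabla V,\cdot)$ on $C_c^\infty(\Omega)$. Both functionals vanish near $Z$ and are continuous on $H_0^1(\Omega)$, so they agree on $\HH$. By \eqref{flux} and density, $\qq(\chi-Y_b\cdot\nabla V,\cdot)=0$ on $\HH$.

Finally, the $V_n$ are uniformly Lipschitz on $\R^N$, and $\nabla V_n\to\nabla V$ locally uniformly off $\partial\Omega$. Hence $(V_n-U_n)/\e_n\to-Y_b\cdot\nabla V$ in $L^2(\R^N)$. Thus every sequence $(z_n)$ has a subsequence along which $(z_n-z)/\e_n$ converges to a nonzero element of $T_z^d$. This proves the lemma.
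\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}(i).}
Suppose that $V$ is degenerate, so that $k=\dim\mathcal K\ge1$. Consider the linear map
$$\Gamma_d:\R^d\to\mathcal K^*,\qquad\Gamma_d(b)=\qq(Y_b\cdot\nabla V,\cdot).$$
Suppose that $\psi\in\mathcal K$ is annihilated by $\Gamma_d(b)$ for all $d$ and $b$. By \eqref{green}, the density of the $X_i$ and the fact that $\nabla V\ne0$ on $\partial\Omega$, we get $\partial_\nu\psi=0$. So $\psi=0$ by Lemma \ref{ucp}. Hence $\Gamma_d$ is onto for some $d$.

By the Fredholm alternative, $\pi T_z^d=\ker\Gamma_d$, which has dimension $d-k$. The kernel of $\pi$ in $T_z^d$ is $\{0\}\times\mathcal K$. Therefore
$$\dim T_z^d=d,\qquad\pi T_z^d\ne\R^d .$$

Let $\mathcal B_{K,d}$ be the set of pairs $(z,T)$ with the following properties: $z\in\mathcal S_K$; $T$ is a $d$-dimensional subspace of $\R^d\times L^2(\R^N)$ with $\pi T\ne\R^d$; and $\dist(z'-z,T)=o(\|z'-z\|)$ as $z'\to z$ in the $d$-slice. Let $\mathcal Q_{K,d}$ be the projection of $\mathcal B_{K,d}$ on $\mathcal Q$. We have shown that every $\omega$ for which $\Omega_\omega$ is degenerate belongs to some $\mathcal Q_{K,d}$.

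We check that $\mathcal Q_{K,d}$ is measurable. Given $i,j,l\geq1$, consider the pairs $(z,T)$ for which some $z'$ in the slice satisfies
$$1/l\le\|z'-z\|\le1/j,\qquad\dist(z'-z,T)\ge\|z'-z\|/i .$$
They form a closed set, because $\mathcal S_K$ is compact. It follows that $\mathcal B_{K,d}$ is a Borel subset of a Polish space. Its projection is analytic, and hence measurable \cite[Theorem 21.10]{Ke}.

By Lemma \ref{sard}, each section of $\mathcal Q_{K,d}$ with $(\omega_i)_{i>d}$ fixed is a null subset of $\R^d$. By Fubini's theorem $\mathcal Q_{K,d}$ is null, and so is the union over $K$ and $d$.\qed

\section{Parabolic problem near a steady state}\label{sec3}
For $s,\bar s\ge0$ let
$$B_\pm(s,\bar s)=\Big|\int_{\bar s}^s\kappa\varrho^{\kappa-1}(\varrho-\bar s)^\pm d\varrho\Big|,\qquad B=B_++B_- .$$
As a function of $s^\kappa$, $B_\pm$ is convex, with derivative $\pm(s-\bar s)^\pm$. Let $v$ be a solution. Let $\bar v\ge0$ be bounded, with $\partial_t\bar v$ bounded and $(v-\bar v)^\pm\in L^\infty(0,T;\W)$. The chain rule of Alt and Luckhaus reads
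\begin{equation}\label{chain}
\frac d{dt}\int B_\pm(v,\bar v)=\mp\langle\PP(v),(v-\bar v)^\pm\rangle\mp\int(v^\kappa-\bar v^\kappa)^\pm\partial_t\bar v .
\end{equation}
As in \cite[Lemma 1.5]{AL}, the two inequalities in \eqref{chain} are obtained by applying convexity to forward and backward difference quotients in time.

\subsection{Estimates of the relative error}
\begin{Lem}\label{barrier}
If $v\le L$ is a solution on $[0,1]$, then $v(1)\le C_L\delta$.
\end{Lem}
\begin{proof}
We may assume $L\ge1$. Let $g(s)=L(2s-s^2/2)$ for $s\le1$ and $g(s)=3L/2$ for $s\ge1$. Put $k=k_0/t$ and $\bar v=g(k\delta)$, with $k_0$ large. The function $(v-\bar v)^+$ is supported in $\{k\delta<1\}$. In that layer, by homogeneity,
$$-\nabla\cdot a(x,\nabla\bar v)=(kg')^{p(x)-1}\Big[(p(x)-1)\frac{kL}{g'}A(x,\nabla\delta)+O(\log k)\Big]\ge ck .$$
Also $|\partial_t\bar v|\le\bar v/t$ and $\bar v(v^\kappa-\bar v^\kappa)^+\le C(v-\bar v)^+$. By \eqref{chain} and the monotonicity of $a$,
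$$\frac d{dt}\int B_+(v,\bar v)\le\int\Big(C+\frac Ct-\frac{ck_0}t\Big)(v-\bar v)^+\le0 .$$
The layer shrinks to $\partial\Omega$ as $t\to0$, so $\int B_+(v,\bar v)\to0$. Hence $v(1)\le\bar v(1)\le2Lk_0\delta$.
\end{proof}

\begin{pro}\label{smooth}
Let $V$ be a positive steady state, let $v\le KV$ be a solution on $[0,1]$, and put $\phi=v-V$. With constants depending only on $K$, $V$ and the equation, we have $\int B(v,V)\asymp\|\phi\|_V^2$,
\begin{equation}\label{gron}
\frac d{dt}\int B(v,V)+c\DD(\phi)\le C\int B(v,V),
\end{equation}
and
\begin{equation}\label{sup}
\|\phi(1)/V\|_\infty\le C\|\phi(0)\|_V .
\end{equation}
\end{pro}
\begin{proof}
Let $k\in[\frac12,\frac32]$. Since $0\le v\le KV$,
$$B_\pm(v,kV)\asymp V^{\kappa-1}\big((v-kV)^\pm\big)^2,\qquad|f(x,v)-f(x,V)|\le C|\phi|/V .$$
By homogeneity,
$$-\nabla\cdot a(x,k\nabla V)=k^{p(x)-1}\big(f(x,V)-\log k\;\nabla p\cdot\sigma\big)=f(x,V)+O(|k-1|).$$
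Thus \eqref{chain} and \eqref{struct} give, for $\varphi=(v-kV)^\pm$,
\begin{equation}\label{cacc}
\frac d{dt}\int B_\pm(v,kV)+c\DD(\varphi)\le C\int\Big(\frac\varphi V+|k-1|\Big)\varphi .
\end{equation}
Taking $k=1$ and using \eqref{H} and \eqref{absorb}, we get \eqref{gron}.

For \eqref{sup} we use De Giorgi's iteration. Fix a sign and $\ell\in(0,\frac12]$, and put
$$k_i=1\pm\ell(1-2^{-i}),\qquad t_i=\tfrac12(1-2^{-i}),$$
$$\varphi_i=(v-k_iV)^\pm,\qquad y_i=\int_{t_i}^1\!\int\frac{\varphi_i^2}V .$$
On $\{\varphi_{i+1}>0\}$ we have $\varphi_i\ge2^{-i-1}\ell V$. So \eqref{cacc}, multiplied by a cutoff in time, yields
$$\sup_{[t_{i+1},1]}\|\varphi_{i+1}\|_V^2+\int_{t_{i+1}}^1\DD(\varphi_{i+1})\le C2^iy_i .$$
Since $V\asymp\delta$, every measurable $E\subset\Omega$ satisfies $|E|^{\kappa+2}\le C\int_EV^{\kappa+1}$. Hence
$$|\{\varphi_{i+2}(t)>0\}|^{\kappa+2}\le C8^i\ell^{-2}y_i\quad\mbox{for }t\ge t_{i+1}.$$
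The second inequality in \eqref{H}, together with $y_{i+1}\le y_i$, now gives
$$y_{i+2}\le C^{i+1}(\ell^{-2}y_i)^{\vartheta/(\kappa+2)}\,y_i .$$
So $y_i\to0$ if $y_0\le c\ell^2$, and in that case $\phi^\pm\le\ell V$ on $[\frac12,1]$. By \eqref{gron} and \eqref{H}, $y_0\le C\|\phi(0)\|_V^2$. This proves \eqref{sup} when $\|\phi(0)\|_V$ is small. Otherwise \eqref{sup} follows from $|\phi|\le(K+1)V$.
\end{proof}

\subsection{Differentiability of the flow}
\begin{pro}\label{diff}
Let $V$ be a positive steady state. For every $\eta>0$ there is $\rho>0$ with the following property. If $v=V+\phi$ is a solution on $[0,1]$ with $|\phi|\le\rho V$, then
$$\|\phi(1)-e^{-\mathcal L}\phi(0)\|_V\le\eta\|\phi(0)\|_V .$$
\end{pro}
\begin{proof}
Suppose that the inequality fails for solutions $v_n=V+\phi_n$ with $\sup|\phi_n/V|\to0$. Then $\e_n=\|\phi_n(0)\|_V$ tends to $0$, and it is positive by \eqref{gron}. Put $\chi_n=\phi_n/\e_n$. By \eqref{gron},
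$$\sup_{[0,1]}\|\chi_n\|_V\le C,\qquad\int_0^1\DD(\phi_n)\le C\e_n^2 .$$
We may assume that $\chi_n(0)\rightharpoonup\chi_0$ in $L^2_V$, and that $\chi_n\rightharpoonup\chi$ as in Remark \ref{time}.

Uniformly on $[0,1]\times\Omega$ we have $v_n^\kappa-V^\kappa=(1+o(1))\kappa V^{\kappa-1}\phi_n$. Test the equation with $\psi\in\HH_0$, integrate over $(0,t)$ and divide by $\e_n$. By Remark \ref{time}, $(\chi_n(t),\psi)_V$ converges for every $t$. So, after modifying $\chi$ on a null set of times, $\chi_n(t)\rightharpoonup\chi(t)$ in $L^2_V$ for every $t$, and
\begin{equation}\label{linpar}
(\chi(t),\psi)_V+\int_0^t\qq(\chi,\psi)\,ds=(\chi_0,\psi)_V .
\end{equation}
By Fatou's lemma, $\liminf_n\e_n^{-2}\DD(\phi_n(t))<\infty$ for almost every $t$. For each such $t$, Lemma \ref{lin} shows that $\chi(t)\in\HH$ and that a subsequence of $\chi_n(t)$ converges strongly in $L^2_V$. Therefore $\chi\in L^2(0,1;\HH)$, and \eqref{linpar} extends to all $\psi\in\HH$. By uniqueness for the linear problem, $\chi(t)=e^{-t\mathcal L}\chi_0$.

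Next, $\int B(v_n,V)=(\frac12+o(1))\|\phi_n\|_V^2$. Integrating \eqref{gron} from such a time $t$ to $1$, we get
$$\liminf_n\|\chi_n(1)\|_V\le e^{C(1-t)}\|\chi(t)\|_V .$$
Letting $t\to1$, we see that a subsequence of $\chi_n(1)$ converges strongly to $e^{-\mathcal L}\chi_0$. Since $e^{-\mathcal L}$ is compact, $e^{-\mathcal L}\chi_n(0)$ has the same strong limit. This is a contradiction.
\end{proof}

\section{Stabilization and extinction}\label{sec4}
\subsection{Proofs of Theorems \ref{T1}(ii) and \ref{T2}}
\textbf{Proof of Theorem \ref{T1}(ii).}
By \eqref{diss}, $v(t)$ is bounded in $\W$ and $\partial_t(v^{(\kappa+1)/2})\in L^2((0,\infty)\times\Omega)$. So the set of limit points of $v(t)$ in $L^1(\Omega)$, as $t\to\infty$, is nonempty, compact and connected.

If $v(t_n)\to V$ with $t_n\to\infty$, then $v_n=v(t_n+\cdot)\to V$ in $C([0,1];L^1(\Omega))$. Formula \eqref{chain} with $\bar v=V$ gives $\int_0^1\!\int a(x,\nabla v_n)\cdot\nabla(v_n-V)\to0$. By Minty's argument, $V$ is a steady state.

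By Lemma \ref{tangent} with $d=0$, a nondegenerate steady state is isolated among the steady states bounded by any given $K$. Hence $\Omega$ has at most countably many steady states. A countable connected metric space is a single point.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
By Lemma \ref{barrier}, $v(t)\le KV$ for some $K$ and all $t\ge1$. Put $\phi=v-V$. By dominated convergence $\|\phi(t)\|_V\to0$, and then $\|\phi(t)/V\|_\infty\to0$ by \eqref{sup}. Proposition \ref{diff} gives
$$\phi(n+1)=e^{-\mathcal L}\phi(n)+o(\|\phi(n)\|_V).$$
By Lemma \ref{perron}, $-\frac1n\log\|\phi(n)\|_V$ tends to an eigenvalue or to $+\infty$. The limit is nonnegative because $\phi(n)\to0$. For $t\in[n,n+1]$ and $n\geq2$, Proposition \ref{smooth} gives
$$c\|\phi(n+1)\|_V\le\|\phi(t)/V\|_\infty\le C\|\phi(n-1)\|_V .$$
So \eqref{rate} exists and has the same value.\qed

\subsection{Proof of Theorem \ref{T3}}
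Put $r=\kappa+1$. We recall the basic theory of \eqref{model} from \cite{AL,Ot}. For $0\le u_0\in L^r(\Omega)$ there is a unique weak solution $u\in C([0,\infty);L^r)\cap L^p(0,\infty;\W)$. Solutions satisfy the comparison principle, and $u_0^\kappa\mapsto u(t)^\kappa$ is a contraction in $L^1$. With $I=\int u^r$ and $E=\int|\nabla u|^p$, we have for $0<s<t$
\begin{equation}\label{en}
\frac\kappa rI'=-E,\qquad\frac{E(t)}p+\frac{4\kappa}{r^2}\int_s^t\!\!\int|\partial_t(u^{r/2})|^2\le\frac{E(s)}p .
\end{equation}
The inequality comes from the implicit Euler scheme started at time $s$, and from uniqueness.

\medskip
\noindent\textbf{Step 1:} The rescaled solution is bounded and dissipative.\\
This step is classical \cite{BH,SaV}. From \eqref{en} and $(I')^2\le4I\int|\partial_t(u^{r/2})|^2$ we get $dE\le\frac prE\,dI/I$ while $I>0$. So $E/I^{p/r}$ is nonincreasing. It is bounded below by the Sobolev inequality, since $r<p^*$. Hence $-(I^{1-p/r})'\asymp1$ away from $t=0$. So $u$ vanishes at a finite time $T$, and $E^{1/p}\asymp I^{1/r}\asymp(T-t)^{1/(r-p)}$ near $T$. Define
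\begin{equation}\label{resc}
v(\tau)=\big(c_0(T-t)\big)^{-\frac1{r-p}}u(t),\qquad\tau=\frac1{c_0}\log\frac T{T-t}.
\end{equation}
Then $\partial_\tau(v^\kappa)=\Delta_pv+v^\kappa$. For $\tau\ge1$, $v(\tau)$ is bounded in $\W$ and $\|v(\tau)\|_{L^r}\ge c$. Substituting \eqref{resc} in \eqref{en} gives \eqref{diss}, starting from any positive time.

To bound $v$ in $L^\infty$, it suffices by scaling to bound a solution $u$ of \eqref{model} at a fixed time $t_*>0$ in terms of $\|u_0\|_{L^r}$. Put
$$k_i=k(2-2^{-i}),\qquad t_i=\tfrac{t_*}2(1-2^{-i}),\qquad y_i=\int_{t_i}^{t_*}\!\!\int\big((u-k_i)^+\big)^r .$$
Formula \eqref{chain} with the constant $\bar v=\frac12(k_i+k_{i+1})$ gives
$$\sup_{[t_{i+1},t_*]}\int\big((u-k_{i+1})^+\big)^r+\int_{t_{i+1}}^{t_*}\!\int|\nabla(u-k_{i+1})^+|^p\le C^{i+1}y_i .$$
Let $s=p(1+r/N)$. Then $s>r$ because $r<p^*$. The Gagliardo--Nirenberg inequality yields $y_{i+2}\le C^{i+1}k^{r-s}y_i^{1+p/N}$. So $y_i\to0$ if $k$ is large in terms of $\|u_0\|_{L^r}$, and then $u(t_*)\le2k$.

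\medskip
\noindent\textbf{Step 2:} Convergence.\\
By Theorem \ref{T1}(ii), $v(\tau)$ converges to a steady state $V$. It is not zero, since $\|v(\tau)\|_{L^r}\ge c$. Theorem \ref{T2} and \eqref{resc} give \eqref{ext}.

\medskip
\noindent\textbf{Step 3:} Every positive eigenvalue occurs.\\
Fix a positive steady state $V$, an eigenvalue $\lambda_j>0$ and a unit eigenfunction $e$ for it. (As $r<p^*$, all solutions of $-\Delta_pV=V^\kappa$ in $\W$ are bounded.) Formula \eqref{resc} with $T=1/c_0$ defines a global solution $v$ of the rescaled equation for any bounded nonnegative datum in $\W$. If $v(\tau)\to V$, then this $T$ is the extinction time of $u$. So we need a solution $v$ for which \eqref{rate} equals $\lambda_j$.

Let $S=e^{-\mathcal L}$. Let $P$ and $P_j$ be the spectral projections on the eigenvalues $<\lambda_j$ and $\le\lambda_j$, respectively. Choose $\mu\in(0,\lambda_j)$ such that $[\mu,\lambda_j)$ contains no eigenvalue. By density there is a linear map $\iota$ from the range of $P_j$ into $C_c^\infty(\Omega)$ with
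$$P_j\iota y=y,\qquad\|(1-P_j)\iota y\|_V\le\|y\|_V .$$
Let $\e$ be small. For $\xi$ in the range of $P$ with $\|\xi\|_V\le\e$, let $v$ be the solution with $v(0)=V+\iota(\xi+\e e)$. Put $\phi_n=v(n)-V$ and $g_n=\phi_{n+1}-S\phi_n$. Note that $\|\phi_0\|_V\le2\e$.

We compare $v$ with the exact solutions $k(\tau)V$, where $(k^\kappa)'=k^\kappa-k^{p-1}$. This shows that $v/V$ is bounded on bounded time intervals, so by the $L^1$ contraction each $\phi_n\in L^2_V$ depends continuously on $\xi$. It also shows that a small relative error grows at most by a fixed factor in unit time.

Let $\theta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. Set
$$\theta_n=\prod_{i\le n}\theta\big(e^{\mu i}\|\phi_i\|_V/\e\big).$$
Suppose $\theta_n\ne0$. By induction, the comparison above and \eqref{sup} with $K=2$ give $|v/V-1|\le C\e$ on $[0,n+1]$, with $C$ independent of $n$. By Proposition \ref{diff},
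$$\|g_n\|_V\le\eta\|\phi_n\|_V\le4\eta\e e^{-\mu n},\qquad\mbox{where }\eta\to0\mbox{ as }\e\to0 .$$
Therefore the map
$$\xi\mapsto-\sum_{i\ge0}\theta_iS^{-i-1}Pg_i$$
is continuous, and its values have norm at most $C\eta\e\le\e$. By Brouwer's theorem it has a fixed point $\xi$.

For this $\xi$, suppose that $\theta_0=\dots=\theta_{n-1}=1$. Then
\begin{gather*}
P\phi_n=-\sum_{i\ge n}\theta_iS^{n-1-i}Pg_i,\\
(1-P)\phi_n=S^n(1-P)\phi_0+\sum_{i<n}S^{n-1-i}(1-P)g_i .
\end{gather*}
So $\|\phi_n\|_V\le(2+C\eta)\e e^{-\mu n}$, and $\theta_n=1$. By induction this holds for all $n$. Thus $v$ is bounded and converges to $V$, and the limit $\lambda$ in \eqref{rate} is at least $\mu$. By Theorem \ref{T2}, $\lambda\ge\lambda_j$. Since $\phi_0\neq0$ and $\|P_j\phi_0\|_V\ge\|(1-P_j)\phi_0\|_V$, Lemma \ref{perron}(b) gives $\lambda\le\lambda_j$.\qed

\subsection{Proof of Theorem \ref{T4}}
Let $\psi\in\HH$ and $z=\psi/V$. Identity \eqref{picone} holds for $\psi$, by density. By homogeneity, $M\nabla V=(p(x)-1)\sigma$. Hence
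\begin{equation}\label{lp}
\int\frac{M\nabla\psi\cdot\nabla\psi}{p(x)-1}-\int\frac{f(x,V)}V\psi^2=\int\frac{V^2\,M\nabla z\cdot\nabla z}{p(x)-1}\ge0 .
\end{equation}

\noindent(i) The assumption means that $\partial_sf\le(q-1)f/s$. So \eqref{lp} gives
$$\qq(\psi,\psi)\ge\Big(1-\frac{q-1}{p_--1}\Big)\int M\nabla\psi\cdot\nabla\psi ,$$
and $\lambda_1(V)>0$.

\noindent(ii) Now \eqref{lp} reads $\qq(\psi,\psi)=\int V^2M\nabla z\cdot\nabla z$. We have $V\in\HH$, $z\in W^{1,1}_{loc}(\Omega)$ and $|Z|=0$. So $\lambda_1=0$ is simple, with eigenfunction $V$.

Theorem \ref{T2} applies to $v$, and we must exclude $\lambda=0$. In that case Lemma \ref{perron}(a) gives numbers $c_n\ne0$ such that
$$c_n\to0,\qquad\|v(n)-(1+c_n)V\|_V=o(|c_n|).$$
The equation is homogeneous, so we may apply \eqref{sup} to $v/(1+c_n)$. For large $n$ we get
$$|v(n+1)-(1+c_n)V|\le\tfrac12|c_n|V .$$
All positive multiples of $V$ are steady states. By comparison, this bound persists at all later times, which contradicts $v(t)\to V$. Hence $\lambda\ge\lambda_2(V)$.

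Step 3 of the previous proof did not use nondegeneracy. It applies here, with constant $k$ in the comparison functions, and gives a solution with $\lambda=\lambda_2(V)$.\qed

\appendix
\section{Auxiliary results}\label{apA}
Both lemmas are variants of classical facts. The first replaces Sard's theorem.
\begin{Lem}\label{sard}
Let $\mathcal X$ be a separable Hilbert space, let $\pi:\mathcal X\to\R^d$ be linear and continuous, and let $\mathcal B\subset\mathcal X$. Suppose that for each $z\in\mathcal B$ there is a $d$-dimensional subspace $T_z$ such that $\pi T_z\ne\R^d$ and $\dist(z'-z,T_z)=o(\|z'-z\|)$ as $z'\to z$ in $\mathcal B$. Then $\pi\mathcal B$ is Lebesgue null.
\end{Lem}
\begin{proof}
Fix a countable dense family of $d$-dimensional subspaces. For each $z\in\mathcal B$ there are $T$ in this family and $j\ge1$ such that
$$\dist(z'-z,T)\le\tfrac12\|z'-z\|\quad\mbox{whenever }z'\in\mathcal B,\ \|z'-z\|\le1/j .$$
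By separability, $\mathcal B$ is a countable union of pieces on each of which this inequality holds for all $z,z'$, with a fixed $T$. On such a piece the orthogonal projection onto $T$ has a Lipschitz inverse. So the piece is $g(D)$, with $D\subset\R^d$ and $g$ Lipschitz.

Extend $\pi\circ g$ to a Lipschitz map $F:\R^d\to\R^d$. Almost every $y\in D$ is a point of outer density one of $D$ and a point of differentiability of $F$. At such a point every direction is a limit of directions from $y$ to points of $D$. So the range of $DF(y)$ lies in $\pi T_{g(y)}$, and $\det DF(y)=0$. By the area formula, $F(D)$ is null.
\end{proof}

The second is a discrete theorem of Perron type. We write $P_j$ for the spectral projection of $\mathcal L$ on the eigenvalues $\le\lambda_j$.
\begin{Lem}\label{perron}
Let $\phi_n\in L^2_V$ satisfy $\|\phi_{n+1}-e^{-\mathcal L}\phi_n\|_V\le\eta_n\|\phi_n\|_V$, with $\eta_n\to0$. Then $\lambda=-\lim\frac1n\log\|\phi_n\|_V$ exists, and it is an eigenvalue of $\mathcal L$ or $+\infty$. Moreover:
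\begin{itemize}
\item[(a)] If $\lambda=\lambda_1$, then $\|(1-P_1)\phi_n\|_V=o(\|P_1\phi_n\|_V)$.
\item[(b)] If $\phi_0\ne0$, $\|P_j\phi_0\|_V\ge\|(1-P_j)\phi_0\|_V$, and $\sup\eta_n$ is small in terms of $\mathcal L$ and $j$, then $\lambda\le\lambda_j$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $\underline\lambda\le\overline\lambda$ be the lower and upper limits of $-\frac1n\log\|\phi_n\|_V$. Clearly $\underline\lambda\ge\lambda_1$. Fix $j$, and let $\lambda_j'$ be the least eigenvalue larger than $\lambda_j$. The numbers $a_n=\|P_j\phi_n\|_V$ and $b_n=\|(1-P_j)\phi_n\|_V$ satisfy
$$a_{n+1}\ge e^{-\lambda_j}a_n-\eta_n(a_n+b_n),\qquad b_{n+1}\le e^{-\lambda_j'}b_n+\eta_n(a_n+b_n).$$
When $\eta_n$ is small, the condition ``$a_n\ge b_n$ and $a_n>0$'' passes from $n$ to $n+1$. So there are two alternatives.
\begin{itemize}
\item The condition holds for all large $n$. Then $\overline\lambda\le\lambda_j$ and $b_n/a_n\to0$.
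\item We have $a_n\le b_n$ for all large $n$. Then $\underline\lambda\ge\lambda_j'$.
\end{itemize}
If the second alternative holds for all $j$, then $\lambda=+\infty$. Otherwise $\underline\lambda=\overline\lambda=\lambda_j$ for the least $j$ for which the first one holds. Assertions (a) and (b) follow from the same alternatives.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ak} G. Akagi, {\it Rates of convergence to non-degenerate asymptotic profiles for fast diffusion via energy methods}, Arch. Ration. Mech. Anal., {\bf 247} (2023).
\bibitem{AIM} G. Akagi, N. Ikoma and Y. Maekawa, {\it Optimal rate of convergence to nonradial asymptotic profiles for fast diffusion in thin annuli}, arXiv:2611.39380.
\bibitem{AL} H. W. Alt and S. Luckhaus, {\it Quasilinear elliptic-parabolic differential equations}, Math. Z., {\bf 183} (1983), 311-341.
\bibitem{AGW0} R. Arora, J. Giacomoni and G. Warnault, {\it A Picone identity for variable exponent operators and applications}, Adv. Nonlinear Anal., {\bf 9} (2020), 327-360.
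\bibitem{AGW} R. Arora, J. Giacomoni and G. Warnault, {\it Doubly nonlinear equation involving $p(x)$-homogeneous operators: local existence, uniqueness and global behaviour}, arXiv preprint, December 2019.
\bibitem{BH} J. G. Berryman and C. J. Holland, {\it Stability of the separable solution for fast diffusion}, Arch. Rational Mech. Anal., {\bf 74} (1980), 379-388.
\bibitem{BF} M. Bonforte and A. Figalli, {\it Sharp extinction rates for fast diffusion equations on generic bounded domains}, Comm. Pure Appl. Math., {\bf 74} (2021), 744-789.
\bibitem{BGV} M. Bonforte, G. Grillo and J. L. V\'azquez, {\it Behaviour near extinction for the fast diffusion equation on bounded domains}, J. Math. Pures Appl., {\bf 97} (2012), 1-38.
\bibitem{BL} L. Brasco and E. Lindgren, {\it Uniqueness of extremals for some sharp Poincar\'e-Sobolev constants}, Trans. Amer. Math. Soc., {\bf 376} (2023), 3541-3584.
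\bibitem{CES} D. Castorina, P. Esposito and B. Sciunzi, {\it Spectral theory for linearized $p$-Laplace equations}, Nonlinear Anal., {\bf 74} (2011), 3606-3613.
\bibitem{CMS} B. Choi, R. J. McCann and C. Seis, {\it Asymptotics near extinction for nonlinear fast diffusion on a bounded domain}, Arch. Ration. Mech. Anal., {\bf 247} (2023).
\bibitem{DS} L. Damascelli and B. Sciunzi, {\it Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations, {\bf 206} (2004), 483-515.
\bibitem{Fan} X. Fan, {\it Global $C^{1,\alpha}$ regularity for variable exponent elliptic equations in divergence form}, J. Differential Equations, {\bf 235} (2007), no. 2.
\bibitem{FS} E. Feireisl and F. Simondon, {\it Convergence for semilinear degenerate parabolic equations in several space dimensions}, J. Dynam. Differential Equations, {\bf 12} (2000), 647-673.
\bibitem{FZ} A. Figalli and Y. R.-Y. Zhang, {\it Sharp gradient stability for the Sobolev inequality}, Duke Math. J., {\bf 171} (2022), 2407-2459.
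\bibitem{Ho} L. H\"ormander, Linear Partial Differential Operators, Springer, Berlin, 1963.
\bibitem{JX} T. Jin and J. Xiong, {\it Optimal boundary regularity for fast diffusion equations in bounded domains}, Amer. J. Math., {\bf 145} (2023), 151-219.
\bibitem{Ke} A. S. Kechris, Classical Descriptive Set Theory, Springer, New York, 1995.
\bibitem{Li} G. M. Lieberman, {\it Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal., {\bf 12} (1988), 1203-1219.
\bibitem{Lou} H. Lou, {\it On singular sets of local solutions to $p$-Laplace equations}, Chin. Ann. Math. Ser. B, {\bf 29} (2008), 521-530.
\bibitem{Ot} F. Otto, {\it $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations, {\bf 131} (1996), 20-38.
\bibitem{PS} P. Pol\'a\v cik and F. Simondon, {\it Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains}, J. Differential Equations, {\bf 186} (2002), 586-610.
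\bibitem{ST} J.-C. Saut and R. Temam, {\it Generic properties of nonlinear boundary value problems}, Comm. Partial Differential Equations, {\bf 4} (1979), 293-319.
\bibitem{SaV} G. Savar\'e and V. Vespri, {\it The asymptotic profile of solutions of a class of doubly nonlinear equations}, Nonlinear Anal., {\bf 22} (1994), 1553-1565.
\bibitem{StV} D. Stan and J. L. V\'azquez, {\it Asymptotic behaviour of the doubly nonlinear diffusion equation $u_t=\Delta_pu^m$ on bounded domains}, Nonlinear Anal., {\bf 77} (2013), 1-32.
\bibitem{Ta} P. Tak\'a\v c, {\it On the Fredholm alternative for the $p$-Laplacian at the first eigenvalue}, Indiana Univ. Math. J., {\bf 51} (2002), 187-237.
\bibitem{Zh} Q. Zhang, {\it A strong maximum principle for differential equations with nonstandard $p(x)$-growth conditions}, J. Math. Anal. Appl., {\bf 312} (2005), 24-32.
\end{thebibliography}
\end{document}
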